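\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\ind}{\mathrm I}

\title{Learning the Threshold in Hard Thresholding Pursuit:\\ Instance-Optimal Sparse Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hard Thresholding Pursuit adapts to the sparsity of a signal and, when the signal is strong, matches least squares on the true support. We ask whether one algorithm can be optimal at each individual signal. The benchmark is an oracle that has unlimited computing power and knows the noise level and the list of true coefficients, so that only their positions are hidden. We introduce Compound Thresholding Pursuit (CTP), a polynomial-time algorithm that learns its thresholding function from the data. Under the restricted isometry property (RIP), and with a sample size of order $s^*\log(p/s^*)$, CTP comes within a factor $1+\eps$ of the risk that this oracle has at noise level $(1+\eps)\sigma$. The additive remainder is $o(s^*\sigma^2/n)$ unless the coefficients are very few or extremely spread out. No beta-min condition or prior is assumed. When the RIP constant is polylogarithmically small, the two risks are asymptotically equal and are given by a one-dimensional formula. The proof rests on a deterministic inequality that carries every monotone estimator of the sequence model over to regression.
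\end{abstract}

\section{Introduction}
We study the linear model
\[
y=X\beta^*+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2\mathbb I_n),
\]
where $X\in\R^{n\times p}$ is a fixed design whose columns have norm $n^{1/2}$, and $\beta^*$ has $s^*$ nonzero entries. The dimension $p$ may be much larger than $n$. We write $\sigma_n=\sigma/n^{1/2}$.

Iterative Hard Thresholding \cite{BD} and Hard Thresholding Pursuit (HTP, \cite{Fou}) approximate best-subset selection by alternating gradient steps with a selection of the largest coordinates. Zhang, Li, Liu, Wang and Yin \cite{ZLLWY} showed that a tuning-free version, FAHTP, responds to the strength of the signal. Under RIP its squared error is of the minimax order $\sigma_n^2s^*\log(p/s^*)$ in general, and of the oracle order $\sigma_n^2s^*$ under a beta-min condition. They also obtained intermediate bounds for mixtures of strong and weak coefficients. Their work raises the question of how far adaptation can go. What is the best accuracy available at a given $\beta^*$, and can one efficient algorithm reach it without knowing $\beta^*$?

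Following Robbins \cite{Rob}, we measure the difficulty of a single signal by the risk of the \emph{permutation oracle},
\[
\MM(\beta^*,\sigma)=\inf_{\tilde\beta}\ \max_{\beta\text{ a permutation of }\beta^*}\ \E_{\beta,\sigma}\|\tilde\beta-\beta\|_2^2 .
\]
The infimum is over all estimators. They may depend on $X$, on $\sigma$ and on the unordered entries of $\beta^*$, and they need not be efficiently computable. We also use the risk of the best coordinatewise rule in the Gaussian sequence model. With $Z\sim\mathcal N(0,1)$,
\[
r(g;\beta,\tau)=\sum_{j=1}^p\E\{g(\beta_j+\tau Z)-\beta_j\}^2,\qquad R(\beta,\tau)=\inf_{g:\R\to\R}r(g;\beta,\tau).
\]
The infimum is attained by the posterior mean under the empirical distribution of $\beta_1,\dots,\beta_p$, which is a nondecreasing function. The risk $R(\beta,\tau)$ is nondecreasing in $\tau$.

\subsection{Main results}
An estimator that is not told the coefficient values has to learn them, and we first quantify the cost. Let $K_h$ be one plus the smallest number of sets of diameter at most $h\sigma_n$ that cover the nonzero entries of $\beta^*$. Put
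\[
\ell=\log\big(p+n+\|\beta^*\|_2^2/\sigma_n^2\big),\qquad
\KK=\inf_{0\le h\le1}\big\{K_h\,\ell^{5/2}+s^*h^2\big\}.
\]
If the nonzero entries take $K$ distinct values, then $\KK\le(K+1)\ell^{5/2}$. If $\|\beta^*\|_\infty\le A\sigma_n$ with $A\ge1$, then $\KK\le C\{A\ell^{5/2}+(A\ell^{5/2})^{2/3}(s^*)^{1/3}\}$, which is $o(s^*)$ whenever $A\ell^{5/2}=o(s^*)$.

Let $\hat\beta$ be the output of CTP (Algorithm~\ref{alg}). Its inputs are an accuracy $\eps$ and an integer $k$, which acts as an upper bound on the model size. It draws a random rotation $Q$ of the observations once, independently of $y$. All risks of $\hat\beta$ are conditional on $Q$.

\begin{proposition}\label{p1}
There are absolute constants $\eps_0,C_0,C,c>0$ with the following property. Let $0<\eps\le\eps_0$. Assume that $X$ satisfies $\mathrm{RIP}(5k,\eps^{3/2}/3)$ and that $n\ge C_0\eps^{-3}k\log(ep/k)$. Then, with probability at least $1-e^{-c\eps^3n}$ over $Q$,
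\[
\E\|\hat\beta-\beta^*\|_2^2\le(1+C\eps)\,\MM\big(\beta^*,(1+7\eps)\sigma\big)+C\eps^{-3}\KK\,\sigma_n^2
\]
simultaneously for all $(\beta^*,\sigma)$ with $s^*\le\eps^2k$ and $4\ell\le n$.
\end{proposition}

For fixed $\eps$ the RIP constant is fixed. A normalized Gaussian design satisfies the assumptions with high probability once $n\ge C\eps^{-5}s^*\log(ep/s^*)$, on taking $k=\lceil s^*/\eps^2\rceil$. The condition $4\ell\le n$ only excludes values of $p$ and of the signal-to-noise ratio that are exponential in $n$. With a smaller RIP constant, the inflation of the noise disappears.

\begin{proposition}\label{p2}
Consider a sequence of problems satisfying the assumptions of Proposition~\ref{p1}, with $p\to\infty$, $\eps\log p\to0$ and $\eps^{-3}\KK\sigma_n^2=o\{R(\beta^*,\sigma_n)\}$. Then, on the same event for $Q$,
\[
\MM(\beta^*,\sigma)\ \sim\ R(\beta^*,\sigma_n)\ \sim\ \max_{\beta\text{ a permutation of }\beta^*}\E_{\beta,\sigma}\|\hat\beta-\beta\|_2^2 .
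\]
\end{proposition}

Thus the optimal risk at each such signal is known with its exact constant. It does not depend on the design, and a single polynomial-time estimator attains it.

\subsection{Related literature and comparison}
The minimax rate is attained adaptively by SLOPE \cite{BLT}. The sharp worst-case constant $2$ is known for isotropic Gaussian designs \cite{SC,GGWM}. Ndaoud \cite{Nd19,Nd20} located the transition to the oracle risk at signal strength $\sigma_n\{2\log(p/s^*)\}^{1/2}$. He also attained both sharp constants by iterative thresholding when the RIP constant tends to zero. Bounds that treat strong and weak coefficients separately appear in \cite{FZ,ZLLWY}. Convex penalties cannot have this behavior \cite{Bel,CM}. The optimality statements in these works for sparse signals concern the worst case over a large class.

Optimality at each signal is well understood in the sequence model. Jiang and Zhang \cite{JZ} proved, under moment conditions, that an empirical Bayes estimator attains $(1+o(1))R(\beta,\tau)$ when this risk is of larger order than $\tau^2\log^5p$. The comparison of $R$ with the permutation oracle in that model is studied in \cite{GR,HN}.

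For regression, the permutation oracle was proposed as a target in \cite{WWYB}. Nonparametric empirical Bayes methods have been analyzed for random coefficients when $p$ is at most of order $n$ \cite{MSS,FGSW}. Approximate message passing can learn its denoiser when the design has i.i.d.\ entries and $p\asymp n$ \cite{KRFU,GD}. For a known Gaussian spike-and-slab prior and a Gaussian design, the posterior can be sampled when $n$ exceeds $(s^*)^{3/2}$ by logarithmic factors \cite{KSTZ}.

To our knowledge, three points were open for a deterministic design with $p\gg n$:
\begin{itemize}
\item Results were transferred from the sequence model one thresholding rule at a time, and no principle covered all Bayes rules.
\item No estimator was known to compete with the permutation oracle, or with $R(\beta^*,\sigma_n)$.
\item No matching lower bound was available at an individual signal.
\end{itemize}

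Several of our ingredients have precedents. The softening map of Section~\ref{s2} is a resolvent in the sense of monotone operator theory \cite{Min}. It turns hard thresholding into firm thresholding \cite{GB,Zh10}. Operators between hard and soft thresholding were studied in \cite{LB}, and keeping more than $s^*$ coordinates is a device from \cite{JTK}. Learning a denoiser by regressing one replicate on another is the idea behind \cite{ISSM}. The lower bound uses the I-MMSE identity \cite{GSV}.

\subsection{Main contributions}
\begin{itemize}
\item We prove a transfer theorem. For every nondecreasing rule $g$, every noise vector and every RIP constant below one, a thresholding iteration reproduces the error of $g$ in the sequence model up to explicit factors (Theorem~\ref{t1}).
\item We construct CTP and prove that it competes with all nondecreasing rules at once, without knowing $s^*$, $\sigma$ or the size of the coefficients (Theorem~\ref{t2}).
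\item We prove that knowing the coefficients up to a permutation does not allow a substantially smaller risk (Theorem~\ref{t3}). We also show that $R(\beta^*,\sigma_n)$ itself can be unattainable when $n\asymp s^*\log(p/s^*)$ (Theorem~\ref{t4}).
\end{itemize}

\subsection{Organization}
Section~\ref{s2} gives the transfer theorem. Section~\ref{s3} presents CTP and its oracle inequality, and Section~\ref{s4} applies it to general signals. Section~\ref{s5} contains the lower bounds, and Section~\ref{s6} concludes. The appendix gives a road map followed by all proofs.

\subsection{Notations}
Let $S^*$ be the support of $\beta^*$, and let $\|\cdot\|=\|\cdot\|_2$. For a set $S$, the vector $v_S$ agrees with $v$ on $S$ and vanishes elsewhere. Scalar functions act coordinatewise. We say that $X$ satisfies $\mathrm{RIP}(m,\delta)$ if $\big|\|Xu\|^2/n-\|u\|^2\big|\le\delta\|u\|^2$ for all $m$-sparse $u$. We assume throughout that $5k\le p$. For $z\in\R^p$, sort the indices by the value of $z_j$, breaking ties by index, and let $\mathcal S_k(z)$ consist of the first $k$ and the last $k$. The letters $C,c$ denote positive absolute constants that may change from line to line, and $\eps_0$ is a sufficiently small absolute constant.

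\section{From the sequence model to regression}\label{s2}
\subsection{Softened thresholding algorithm}
A gradient step from a point $b$ produces
\begin{equation}\label{dec}
b+X^\top(y-Xb)/n=\beta^*+\Xi+e,\qquad \Xi=X^\top\xi/n,\quad e=(\mathbb I_p-X^\top X/n)(b-\beta^*).
\end{equation}
This is a sequence model contaminated by the optimization error $e$, which RIP controls only in Euclidean norm. An optimal rule for sparse signals is nearly discontinuous, so it can amplify $e$ greatly. We show that any nondecreasing rule can be made stable at the price of a slightly larger noise level.

Let $g$ be nondecreasing and let $0<\gamma<1$. The map $x\mapsto(1-\gamma)x+\gamma g(x)$ is strictly increasing and unbounded in both directions. Hence every $z\in\R$ has a unique representation
\begin{equation}\label{soft}
z=(1-\gamma)x+\gamma v,\qquad g(x-)\le v\le g(x+).
\end{equation}
We define the \emph{softened rule} by $g_\gamma(z)=v$.

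\begin{lemma}\label{l1}
The function $g_\gamma$ is nondecreasing and $\gamma^{-1}$-Lipschitz, and $g_\gamma(z)=z$ whenever $g(z)=z$. For all real $\theta,u,e$,
\begin{equation}\label{key}
\big|g_\gamma\{\theta+(1-\gamma)u+e\}-\theta\big|\le\max\big\{|g(\theta+u)-\theta|,\ |e|/\gamma\big\}.
\end{equation}
\end{lemma}

Starting from $\beta^0=0$, we iterate
\begin{equation}\label{iter}
z^t=\beta^t+X^\top(y-X\beta^t)/n,\qquad \beta^{t+1}=\{g_\gamma(z^t)\}_{\mathcal S_k(z^t)} .
\end{equation}

\subsection{$\ell_2$ error bounds}
\begin{theorem}[Transfer]\label{t1}
Let $k>s^*$ and $\omega=\{s^*/(k-s^*)\}^{1/2}$. Assume that $X$ satisfies $\mathrm{RIP}(5k,\delta)$ and that $\rho:=(1+\omega)\delta/\gamma<1$. Then, for every nondecreasing $g$, every $\xi\in\R^n$ and every $t\ge0$, the iterates \eqref{iter} satisfy
\[
\|\beta^t-\beta^*\|^2\le\rho^{2t}\|\beta^*\|^2+\frac{(1+\omega)^2}{1-\rho^2}\,\Big\|g\Big(\beta^*+\frac{\Xi}{1-\gamma}\Big)-\beta^*\Big\|^2 .
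\]
\end{theorem}

Each $\Xi_j$ is $\mathcal N(0,\sigma_n^2)$, so the last squared norm has expectation $r(g;\beta^*,\sigma_n/(1-\gamma))$. The dependence among the coordinates of $\Xi$ plays no role.

\begin{remark}
The theorem uses neither the noise distribution nor the normalization of the columns. If the $5k$-sparse eigenvalues of $X^\top X/n$ lie in $[\kappa_-,\kappa_+]$ with $\kappa_->0$, rescaling $X$ and $y$ gives RIP with $\delta=(\kappa_+-\kappa_-)/(\kappa_++\kappa_-)<1$. Any bounded sparse condition number is therefore allowed, provided $k/s^*$ is large enough.
\end{remark}

\begin{remark}
Proximal maps of convex penalties are $1$-Lipschitz. This is the limit $\gamma\to1$, where the noise factor $1/(1-\gamma)$ diverges. RIP allows slopes up to about $1/\delta$, and by Lemma~\ref{l1} such slopes suffice to imitate every nondecreasing rule. This quantifies what non-convex thresholding gains.
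\end{remark}

\section{Adaptation to the unknown signal and variance}\label{s3}
\subsection{CTP algorithm}
The best $g$ depends on $\beta^*$ and $\sigma$. CTP therefore fits the thresholding function afresh in each iteration. We rotate the observations at random and split them into three parts. The first part ranks the coordinates, the second fits a function of the ranked scores, and the third chooses the complexity of that function. The rotation makes all three parts inherit RIP, and the three noise vectors are independent whatever the value of $\sigma$.

Let $D,J$ be positive integers, and let $\Lambda_J$ be the finite grid defined in Algorithm~\ref{alg}. For $z\in\R^p$, list $\mathcal S_k(z)$ in increasing order of $z_j$. The set $\mathcal C_{D,J}(z)$ consists of the vectors $b$ that vanish outside $\mathcal S_k(z)$ and for which the list can be cut into at most $D$ consecutive blocks of two types:
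\begin{itemize}
\item blocks on which $b_j=z_j$ for all $j$;
\item blocks on which all $b_j$ equal one common element of $\Lambda_J$.
\end{itemize}
Hard thresholding is a special case with three blocks.

\begin{algorithm}[h]
\caption{Compound Thresholding Pursuit (CTP)}\label{alg}
\begin{algorithmic}[1]
\REQUIRE $X$, $y$, $k$ and $\eps$.
\STATE Draw $Q$ uniformly from the $n\times n$ orthogonal matrices. Split its rows into $Q_0,Q_1,Q_2$, of sizes $n_1=n_2=\lfloor\eps n\rfloor$ and $n_0=n-2n_1$.
\STATE Set $X^{(i)}=Q_iX/n_i^{1/2}$ and $y^{(i)}=Q_iy/n_i^{1/2}$ for $i=0,1,2$, and $B=2\|y^{(0)}\|$.
\FOR{all powers of two $D\le4k$ and $J\le n$}
\STATE Set $\Lambda_J=\{i2^{-J}B:i\in\mathbb Z,\ |i|\le2^J\}$ and $\beta^0=0$.
\FOR{$t=0,\dots,J-1$}
\STATE $z^t=\beta^t+X^{(0)\top}(y^{(0)}-X^{(0)}\beta^t)$ and $w^t=\beta^t+X^{(1)\top}(y^{(1)}-X^{(1)}\beta^t)$.
\STATE $\beta^{t+1}=\arg\min\{\|b-w^t\|:b\in\mathcal C_{D,J}(z^t)\}$.
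\ENDFOR
\STATE $\hat\beta^{D,J}=\beta^J$.
\ENDFOR
\ENSURE $\hat\beta$, a minimizer of $\|y^{(2)}-X^{(2)}\hat\beta^{D,J}\|$ among the vectors $\hat\beta^{D,J}$.
\end{algorithmic}
\end{algorithm}

On a block of the second type, the best value is the grid point nearest to the block mean of $w^t$. Dynamic programming therefore solves the minimization over $\mathcal C_{D,J}(z^t)$ exactly in $O(Dk^2)$ operations, and the whole algorithm uses polynomially many arithmetic operations.

\subsection{Oracle inequality}
\begin{assumption}\label{a1}
$0<\eps\le\eps_0$, the design satisfies $\mathrm{RIP}(5k,\eps^{3/2}/3)$, and $n\ge C_0\eps^{-3}k\log(ep/k)$ for a sufficiently large absolute constant $C_0$.
\end{assumption}
\begin{assumption}\label{a2}
$s^*\le\eps^2k$ and $4\ell\le n$.
\end{assumption}

Set $\tau=(1+4\eps)\sigma_n$. For an integer $m\ge1$, let $\mathcal G_m$ be the class of nondecreasing functions that coincide with the identity outside a union of $m$ intervals of length $\tau$.

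\begin{theorem}[Oracle inequality]\label{t2}
Under Assumption~\ref{a1} there is an event $\mathcal E$, determined by $Q$ and $X$, of probability at least $1-e^{-c\eps^3n}$, on which the following holds. For all $(\beta^*,\sigma)$ satisfying Assumption~\ref{a2},
\[
\E\|\hat\beta-\beta^*\|^2\le\inf_{m\ge1}\ \inf_{g\in\mathcal G_m}\Big\{(1+C\eps)\,r(g;\beta^*,\tau)+C\eps^{-3}m\,\ell^2\sigma_n^2\Big\}.
\]
\end{theorem}

The optimal rule belongs to one of these classes after a negligible modification, which gives the following.

\begin{corollary}\label{c1}
Under Assumptions~\ref{a1} and~\ref{a2}, on $\mathcal E$,
\[
\E\|\hat\beta-\beta^*\|^2\le(1+C\eps)\,R\big(\beta^*,(1+4\eps)\sigma_n\big)+C\eps^{-3}K_1\ell^{5/2}\sigma_n^2 .
\]
\end{corollary}

\section{Analysis of general signals}\label{s4}
Taking $g$ to be hard thresholding gives a bound that does not involve $K_1$.

\begin{corollary}\label{c2}
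Let Assumptions~\ref{a1} and~\ref{a2} hold. There is $L_0(\eps)$ such that, on $\mathcal E$, the following is true for every $\nu\ge1$ with $\log(p/\nu)\ge L_0(\eps)$. Put
\[
S_1=\big\{j:|\beta_j^*|\ge(1+7\eps)\sigma_n\{2\log(p/\nu)\}^{1/2}\big\},\qquad S_2=S^*\setminus S_1 .
\]
Then
\[
\E\|\hat\beta-\beta^*\|^2\le(1+C\eps)\big(\sigma_n^2|S_1|+\|\beta^*_{S_2}\|^2\big)+C\big(\eps\nu+\eps^{-3}\ell^{5/2}\big)\sigma_n^2 .
\]
\end{corollary}

The adaptive bound of \cite{ZLLWY} has $|S_1|\log p$ in place of $|S_1|$ unless the weak coefficients have total norm $O\{\sigma_n(\log p)^{1/2}\}$. Corollary~\ref{c2} needs no such restriction. Take $\nu=s^*$ and suppose that $s^*\ge\eps^{-4}\ell^{5/2}$. The bound is then at most $(2+C\eps)\sigma_n^2s^*\log(p/s^*)$ for every signal, and at most $(1+C\eps)\sigma_n^2s^*$ when $S_2$ is empty. This recovers the two sharp constants of \cite{Nd20}.

\begin{remark}
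CTP can be far more accurate than least squares on the true support, whose risk is at least $s^*\sigma_n^2$. Suppose that the entries of $\beta^*$, zero included, take $K$ values at mutual distances at least $7\sigma_n(\log p)^{1/2}$. Rounding to the nearest value has error at most $2\tau|Z|\,\ind\{|Z|\ge3(\log p)^{1/2}\}$, so $R(\beta^*,\tau)\le C\sigma_n^2$. By Corollary~\ref{c1}, the risk of CTP is at most $C\eps^{-3}K\ell^{5/2}\sigma_n^2$, however large $s^*$ is within Assumption~\ref{a2}.
\end{remark}

\section{Optimality at each signal}\label{s5}
When the coefficients are i.i.d., a lower bound follows by revealing all coordinates but one. This fails for the permutation oracle, because the other coordinates determine the remaining one. We show instead that the list of coefficients carries little information, and that little information is worth little risk.

\begin{theorem}[Lower bound]\label{t3}
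Let $0<\eps\le\eps_0$ and $0\le h\le1$. If $h>0$, assume that $\|Xu\|^2\le2n\|u\|^2$ for all $s^*$-sparse $u$. Then
\[
\MM(\beta^*,\sigma)\ge(1-2\eps)\,R\big(\beta^*,(1-2\eps)\sigma_n\big)-C\eps^{-2}\big(K_h\log^2p+s^*h^2\big)\sigma_n^2 .
\]
\end{theorem}

Propositions~\ref{p1} and~\ref{p2} follow from Corollary~\ref{c1} and Theorem~\ref{t3}. The last result shows that the factor $1+4\eps$ in the noise level of Corollary~\ref{c1} cannot be replaced by $1$, for any estimator and any design. It rests on a channel capacity argument of the kind used in \cite{RXZ}.

\begin{theorem}\label{t4}
For every $M>0$ there is $\eta>0$ with the following property. Suppose that $L=\log(p/s^*)\to\infty$, that $n\le Ms^*L$, and that all nonzero entries of $\beta^*$ equal $\sigma_n\{2(1+\eta)L\}^{1/2}$. Then $R(\beta^*,\sigma_n)=o(s^*\sigma_n^2)$, whereas eventually $\MM(\beta^*,\sigma)\ge\eta\,s^*L\sigma_n^2/4$.
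\end{theorem}

\section{Conclusion and Discussion}\label{s6}
Under RIP, a thresholding iteration that learns its own threshold function is nearly as accurate as an oracle that knows everything except the positions of the coefficients. The minimax risk and the risk under a beta-min condition are two particular values of this signal-by-signal optimum.

The results have limits. The adaptive theorem assumes Gaussian noise, exact sparsity and a small RIP constant, although Theorem~\ref{t1} needs neither the first nor the last. The comparison with the permutation oracle is informative only when its risk exceeds the remainder. Some remainder is unavoidable, since $K$ unknown and well separated values cost order $K\sigma_n^2$ to estimate, but we have not optimized the powers of $\eps$ and $\ell$. Our study is theoretical, and we have not evaluated CTP numerically. Optimality at each signal for strongly correlated designs remains open.

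\appendix
\section{Road map and preliminary lemmas}
Lemma~\ref{l1} controls the optimization error in each coordinate, and Lemma~\ref{l2} shows that keeping $2k$ coordinates costs little. Together they give Theorem~\ref{t1} (Appendix~\ref{B}). In Appendix~\ref{C}, a discretized version of $g_\gamma$ serves as a competitor in each iteration of CTP. The iterates range over a small finite set that does not depend on the second part of the data, so this part can be reused. Appendix~\ref{D} proves the lower bounds, and Appendix~\ref{E} derives Propositions~\ref{p1} and~\ref{p2}.

We use two elementary facts repeatedly. First, $(a+b)^2\le(1+\eps)a^2+2b^2/\eps$ for $0<\eps\le1$. Second, $N$ centered Gaussian variables $G_i$ with variances at most $v$ satisfy
\begin{equation}\label{max}
\E\max_iG_i^2\le4v\log(2N),
\end{equation}
by Jensen's inequality and $\E e^{G_i^2/(4v)}\le2^{1/2}$.

\begin{lemma}\label{l2}
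Let $f$ be nondecreasing, $z\in\R^p$, $T=\mathcal S_k(z)$ and $d=f(z)-\beta^*$. With $\omega$ as in Theorem~\ref{t1},
\[
\|f(z)_T-\beta^*\|\le(1+\omega)\|d_{T\cup S^*}\|.
\]
\end{lemma}
\begin{proof}
Let $j\in S^*\setminus T$ and suppose that $f(z_j)\ge0$. At least $k-s^*$ of the last $k$ sorted indices lie outside $S^*$. For each such index $i$ we have $d_i=f(z_i)\ge f(z_j)\ge0$. Hence $f(z_j)^2\le\|d_T\|^2/(k-s^*)$. If $f(z_j)<0$, the first $k$ indices give the same bound. Summing over $j$ yields
\[
\|\beta^*_{S^*\setminus T}\|\le\|d_{S^*\setminus T}\|+\omega\|d_T\|.
\]
Now $\|f(z)_T-\beta^*\|^2=\|d_T\|^2+\|\beta^*_{S^*\setminus T}\|^2$, and the map $(a,b)\mapsto(a,b+\omega a)$ has norm at most $1+\omega$.
\end{proof}

\begin{lemma}\label{l3}
Let $a_p=3(\log p)^{1/2}$ and $\lambda>0$. Given $g$, let $\bar g(z)$ be the point of $[z-a_p\lambda,z+a_p\lambda]$ nearest to $g(z)$. Then, for all $\theta\in\R$ and $0\le\eta\le1/2$,
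\[
\E\big[\bar g\{\theta+(1+\eta)\lambda Z\}-\theta\big]^2\le\min\Big[C\lambda^2\log p,\ \ p^{9\eta}\,\E\{g(\theta+\lambda Z)-\theta\}^2+C\lambda^2/p\Big].
\]
In particular, $R(\beta,(1+\eta)\lambda)\le p^{9\eta}R(\beta,\lambda)+C\lambda^2$.
\end{lemma}
\begin{proof}
Write $u=(1+\eta)\lambda Z$. We always have $|\bar g(\theta+u)-\theta|\le a_p\lambda+|u|$. This gives the first bound. It also shows that the event $|u|>a_p\lambda$, whose probability is at most $2p^{-2}$, contributes at most $C\lambda^2/p$. If $|u|\le a_p\lambda$, the interval defining $\bar g(\theta+u)$ contains $\theta$, so the error of $\bar g$ is at most that of $g$. On this range, the density of $u$ is at most $e^{\eta a_p^2}=p^{9\eta}$ times the density of $\lambda Z$.
\end{proof}

\section{Proofs for Section~\ref{s2}}\label{B}
\begin{proof}[Proof of Lemma~\ref{l1}]
Let $z_1<z_2$ have representations $(x_1,v_1)$ and $(x_2,v_2)$ in \eqref{soft}. Then $x_1\le x_2$. If $x_1=x_2$, clearly $v_1<v_2$. Otherwise $v_1\le g(x_1+)\le g(x_2-)\le v_2$. In both cases $0\le\gamma(v_2-v_1)\le z_2-z_1$. If $g(z)=z$, then $x=v=z$ solves \eqref{soft}.

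Now take $z=\theta+(1-\gamma)u+e$ and put $d=g_\gamma(z)-\theta$. Solving \eqref{soft} for $x$ gives
\[
x=\theta+u+\frac{e-\gamma d}{1-\gamma}.
\]
If $d>|e|/\gamma$, then $x<\theta+u$. Hence $\theta+d\le g(x+)\le g(\theta+u)$, that is, $0<d\le g(\theta+u)-\theta$. If $d<-|e|/\gamma$, the symmetric argument gives $0>d\ge g(\theta+u)-\theta$. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Apply \eqref{dec} with $b=\beta^t$, and let $T=\mathcal S_k(z^t)$. The union of $T$, $S^*$ and the support of $\beta^t$ has at most $5k$ elements. RIP therefore gives $\|e_{T\cup S^*}\|\le\delta\|\beta^t-\beta^*\|$. Use \eqref{key} with $\theta=\beta_j^*$ and $u=\Xi_j/(1-\gamma)$, and then Lemma~\ref{l2}. This gives
\[
\|\beta^{t+1}-\beta^*\|^2\le(1+\omega)^2\Big\|g\Big(\beta^*+\frac{\Xi}{1-\gamma}\Big)-\beta^*\Big\|^2+\rho^2\|\beta^t-\beta^*\|^2 .
\]
Iterating this inequality proves the theorem.
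\end{proof}

\section{Proofs for Sections~\ref{s3} and~\ref{s4}}\label{C}
\begin{proof}[Proof of Theorem~\ref{t2}]
\emph{Step 1: the three parts satisfy RIP.}
Let $\mathcal E$ be the event that, for all $5k$-sparse $u$,
\begin{equation}\label{rips}
\big|\|X^{(0)}u\|^2-\|u\|^2\big|\le\eps^{3/2}\|u\|^2,\qquad
\big|\|X^{(i)}u\|^2-\|u\|^2\big|\le\eps\|u\|^2\quad(i=1,2).
\end{equation}
For a fixed unit vector $v$ and $0<\eta<1$, the concentration of random projections \cite[Lemma 5.3.2]{Ver} gives
\[
\mathrm{pr}\big\{\big|(n/n_i)\|Q_iv\|^2-1\big|>\eta/2\big\}\le2e^{-c\eta^2n_i}.
\]
Apply this to a $1/4$-net, of size at most $9^{5k}$, of the unit sphere of each span of $5k$ columns of $X$. Then $(n/n_i)\|Q_iv\|^2$ is within $\eta$ of $1$ on all these spheres, except with probability $2(9ep/k)^{5k}e^{-c\eta^2n_i}$. Take $\eta=\eps^{3/2}/3$ for $i=0$ and $\eta=\eps/3$ for $i=1,2$. In each case $\eta^2n_i\ge\eps^3n/18$. Assumption~\ref{a1} now gives $\mathrm{pr}(\mathcal E)\ge1-e^{-c\eps^3n}$.

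From now on, fix $Q$ in $\mathcal E$. We have $y^{(i)}=X^{(i)}\beta^*+\xi^{(i)}$, where the vectors $\xi^{(i)}\sim\mathcal N(0,\sigma^2\mathbb I/n_i)$ are independent. Write $\Xi^{(i)}=X^{(i)\top}\xi^{(i)}$. Fix $m$ and $g\in\mathcal G_m$. Choose powers of two with
\[
\min(2k,7m/\eps)\le D<2\min(2k,7m/\eps),\qquad 2\ell\le J<4\ell .
\]
The algorithm uses this pair, by Assumption~\ref{a2}. Let $\beta^t$ be the corresponding iterates and put $x_t=\|\beta^t-\beta^*\|$.

\emph{Step 2: a competitor.}
Partition $\R$ into half-open cells $[i\eps\tau/2,(i+1)\eps\tau/2)$, $i\in\mathbb Z$. At most $3m/\eps$ cells meet the $m$ intervals outside which $g$ is the identity. Let $\pi(z)$ be the left endpoint of the cell of $z$ if $z$ lies in one of these cells, and let $\pi(z)=z$ otherwise. Put $f=g_\eps\circ\pi$, where $g_\eps$ is the softened rule with $\gamma=\eps$. Then $f$ is nondecreasing. It is constant on each of these cells and, by Lemma~\ref{l1}, it is the identity elsewhere.

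We have $z^t=\beta^*+\Xi^{(0)}+e$ with $e=(\mathbb I_p-X^{(0)\top}X^{(0)})(\beta^t-\beta^*)$. Since $|\pi(z)-z|/(1-\eps)\le\eps\tau$, inequality \eqref{key} gives $|f(z_j^t)-\beta_j^*|\le\max(W_j,|e_j|/\eps)$, where
\[
W_j=\sup_{|u|\le\eps\tau}\Big|g\Big(\beta_j^*+\frac{\Xi_j^{(0)}}{1-\eps}+u\Big)-\beta_j^*\Big| .
\]
Put $W=\sum_jW_j^2$, which does not depend on $t$, and let $T=\mathcal S_k(z^t)$. By \eqref{rips}, $\|e_{T\cup S^*}\|\le\eps^{3/2}x_t$. By Assumption~\ref{a2}, $\omega\le2\eps$. Lemma~\ref{l2} therefore yields
\[
\|f(z^t)_T-\beta^*\|\le(1+2\eps)(W+\eps x_t^2)^{1/2}.
\]

In $f(z^t)_T$, replace the value on each constant piece by the nearest element of $\Lambda_J$, and call the result $b^t$. There are at most $\min(2k,6m/\eps+1)\le D$ blocks, so $b^t\in\mathcal C_{D,J}(z^t)$. Clipping to $[-B,B]$ increases the error in coordinate $j$ by at most $(|\beta_j^*|-B)_+$, and the vector of these increases has norm at most $(\|\beta^*\|-B)_+$. Rounding then moves each coordinate by at most $2^{-J}B$. Hence
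\begin{equation}\label{comp}
a_t:=\|b^t-\beta^*\|\le(1+2\eps)(W+\eps x_t^2)^{1/2}+\Delta,
\end{equation}
where $\Delta=(\|\beta^*\|-B)_++(2k)^{1/2}2^{-J}B$.

\emph{Step 3: the means of $W$ and $\Delta^2$.}
The variable $U_j=\Xi_j^{(0)}/(1-\eps)$ is $\mathcal N(0,\alpha_j^2\tau^2)$, where
\[
\alpha_j^2=\frac{n\|X_j^{(0)}\|^2}{n_0(1-\eps)^2(1+4\eps)^2}\in[1-9\eps,\,1-\eps].
\]
The ratio of the $\mathcal N(\pm\eps\tau,\alpha_j^2\tau^2)$ density to the $\mathcal N(0,\tau^2)$ density is therefore everywhere at most
\[
\alpha_j^{-1}\exp\big[\eps^2/\{2(1-\alpha_j^2)\}\big]\le1+C\eps .
\]
Since $g$ is nondecreasing,
\[
W_j^2\le\{g(\beta_j^*+U_j+\eps\tau)-\beta_j^*\}_+^2+\{g(\beta_j^*+U_j-\eps\tau)-\beta_j^*\}_-^2 .
\]
Apply the density bound to each term, and add the positive and negative parts. This gives
\begin{equation}\label{EW}
\E W\le(1+C\eps)\,r(g;\beta^*,\tau).
\end{equation}

Let $\zeta\sim\mathcal N(0,\sigma^2/n_0)$ be the component of $\xi^{(0)}$ along $X^{(0)}\beta^*$ (along any direction if $\beta^*=0$). Then $B\ge2\|X^{(0)}\beta^*\|-2|\zeta|\ge\|\beta^*\|-2|\zeta|$. Also $\E B^2\le C(\|\beta^*\|^2+\sigma^2)\le Ce^{\ell}\sigma_n^2$, while $k\le e^\ell$ and $4^{-J}\le e^{-2\ell}$. Thus
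\begin{equation}\label{ED}
\E\Delta^2\le C\sigma_n^2,\qquad4^{-J}\|\beta^*\|^2\le\sigma_n^2 .
\end{equation}

\emph{Step 4: reuse of the second part.}
Write $z(b)=b+X^{(0)\top}(y^{(0)}-X^{(0)}b)$. Define
\[
\mathcal R_0=\{0\},\qquad\mathcal R_{t+1}=\bigcup_{b\in\mathcal R_t}\mathcal C_{D,J}(z(b)),\qquad\mathcal R=\bigcup_{t\le J}\mathcal R_t .
\]
The set $\mathcal R$ is a function of $y^{(0)}$ alone, and it contains $\beta^{t+1}$ and $b^t$ for all $t<J$. An element of $\mathcal C_{D,J}(z)$ is specified by $D$ endpoints and $D$ labels. Hence $|\mathcal C_{D,J}(z)|\le\{(2k+1)2^{J+2}\}^D$, and
\[
\log(2|\mathcal R|)\le CDJ(J+\log k)\le Cm\ell^2/\eps .
\]
Let $G$ be the maximum of $|\langle b-\beta^*,\Xi^{(1)}\rangle|/\|b-\beta^*\|$ over $b\in\mathcal R$, with $0/0=0$. Given $y^{(0)}$, each ratio is the absolute value of a centered Gaussian variable with variance at most $(1+\eps)\sigma^2/n_1\le4\sigma_n^2/\eps$. By \eqref{max},
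\begin{equation}\label{EG}
\E G^2\le C\eps^{-2}m\ell^2\sigma_n^2 .
\end{equation}

\emph{Step 5: contraction.}
We have $w^t-\beta^*=\Xi^{(1)}+e'$ with $e'=(\mathbb I_p-X^{(1)\top}X^{(1)})(\beta^t-\beta^*)$. The vector $\beta^{t+1}-b^t$ is supported on $T$, and $\|e'_T\|\le\eps x_t$ by \eqref{rips}. From $\|\beta^{t+1}-w^t\|\le\|b^t-w^t\|$ we obtain
\[
x_{t+1}^2-a_t^2\le2\langle\beta^{t+1}-b^t,\Xi^{(1)}+e'\rangle\le2(x_{t+1}+a_t)(G+\eps x_t).
\]
Thus $x_{t+1}\le a_t+2\eps x_t+2G$. Inserting \eqref{comp} and squaring gives
\[
x_{t+1}^2\le C\eps x_t^2+(1+C\eps)W+C(G^2+\Delta^2)/\eps .
\]
For $\eps_0$ small, the coefficient $C\eps$ of $x_t^2$ is at most $1/4$. Iterating from $x_0=\|\beta^*\|$,
\[
x_J^2\le4^{-J}\|\beta^*\|^2+(1+C\eps)W+C(G^2+\Delta^2)/\eps .
\]
By \eqref{EW}, \eqref{ED} and \eqref{EG},
\begin{equation}\label{DJ}
\E\|\hat\beta^{D,J}-\beta^*\|^2\le(1+C\eps)\,r(g;\beta^*,\tau)+C\eps^{-3}m\ell^2\sigma_n^2 .
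\end{equation}

\emph{Step 6: the final selection.}
There are at most $C\ell^2$ candidates $b$ in the last line of the algorithm, and they are independent of $\xi^{(2)}$. Let $G'$ be the maximum over them of
\[
|\langle X^{(2)}(b-\beta^*),\xi^{(2)}\rangle|\big/\|X^{(2)}(b-\beta^*)\| .
\]
By \eqref{max}, $\E G'^2\le C\ell\sigma_n^2/\eps$. The argument of Step 5 gives
\[
\|X^{(2)}(\hat\beta-\beta^*)\|\le\|X^{(2)}(\hat\beta^{D,J}-\beta^*)\|+2G' .
\]
By \eqref{rips}, $\|\hat\beta-\beta^*\|^2\le(1+C\eps)\|\hat\beta^{D,J}-\beta^*\|^2+CG'^2/\eps$. Together with \eqref{DJ}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Let $g$ be the nondecreasing rule attaining $R(\beta^*,\tau)$, and let $U=\bigcup_j[\beta_j^*-a_p\tau,\beta_j^*+a_p\tau]$, with $a_p$ as in Lemma~\ref{l3}. The set $U$ is covered by $m\le CK_1(\log p)^{1/2}$ intervals of length $\tau$. For $z\in U$, let $\tilde g(z)$ be the projection of $g(z)$ onto the connected component of $U$ that contains $z$. Put $\tilde g(z)=z$ for $z\notin U$. Then $\tilde g\in\mathcal G_m$.

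If $|Z|\le a_p$, then $\beta_j^*$ and $\beta_j^*+\tau Z$ lie in the same component, so the error of $\tilde g$ is at most that of $g$. Otherwise the error of $\tilde g$ is at most $(|Z|+m)\tau$. Since $K_1\le p+1$,
\[
r(\tilde g;\beta^*,\tau)\le R(\beta^*,\tau)+p\tau^2\,\E\big[(|Z|+m)^2\ind\{|Z|>a_p\}\big]\le R(\beta^*,\tau)+C\tau^2 .
\]
Now apply Theorem~\ref{t2} to $\tilde g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
Let $L=\log(p/\nu)$, $\lambda=(1+\eps)(2L)^{1/2}$ and $g(z)=z\,\ind\{|z|>\lambda\tau\}$. Then $g\in\mathcal G_m$ with $m\le C\ell^{1/2}$. In units of $\tau^2$, the risk of $g$ at a coefficient $\theta\tau$ is
\[
\theta^2\,\mathrm{pr}(|\theta+Z|\le\lambda)+\E\big[Z^2\ind\{|\theta+Z|>\lambda\}\big].
\]

For $j\in S_1$ we have $|\theta|\ge(1+2\eps)(2L)^{1/2}$, so $|\theta|-\lambda\ge\eps|\theta|/2$. The risk is then at most $\theta^2e^{-\eps^2\theta^2/8}+1\le1+\eps$ when $L\ge L_0(\eps)$.

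For any other $j$, the first term is at most $\theta^2$. If $\theta^2\ge1/\eps$, the second term is at most $1\le\eps\theta^2$. If $\theta^2<1/\eps$ and $L\ge L_0(\eps)$, it is at most
\[
\E\big[Z^2\ind\{|Z|>(1+\eps/2)(2L)^{1/2}\}\big]\le\eps e^{-L}=\eps\nu/p .
\]
Summing over $j$ gives $r(g;\beta^*,\tau)\le(1+\eps)(\tau^2|S_1|+\|\beta^*_{S_2}\|^2)+\eps\nu\tau^2$. Theorem~\ref{t2} completes the proof.
\end{proof}

\section{Proofs for Section~\ref{s5}}\label{D}
After rescaling, we may assume that $\sigma_n=1$ and that the observation is $Y\sim\mathcal N(A\beta,\mathbb I_n)$, where $A=X/n^{1/2}$ has unit columns. Write $\mmse(\theta\mid O)=\E\|\theta-\E(\theta\mid O)\|^2$, and let $I$ and $H$ denote mutual information and entropy.

We use the I-MMSE identity \cite{GSV}. If $\theta$ is a square-integrable vector and $V_t=t^{1/2}\theta+N$, where $N$ is a standard Gaussian vector independent of $(\theta,O)$, then
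\[
I(\theta;V_t\mid O)=\frac12\int_0^t\mmse(\theta\mid O,V_u)\,du,
\]
and the integrand is nonincreasing in $u$.

\begin{lemma}\label{l4}
Let $O$ and $O'$ be conditionally independent given $\theta$, and let $N$ be independent of $(\theta,O,O')$. Then
\[
\mmse(\theta\mid O,V_\eps)\le\mmse(\theta\mid O,O')+2I(\theta;O')/\eps .
\]
\end{lemma}
\begin{proof}
The identity, used twice, and the chain rule give
\begin{align*}
\frac\eps2\mmse(\theta\mid O,V_\eps)&\le I(\theta;V_\eps\mid O)\le I(\theta;O'\mid O)+I(\theta;V_\eps\mid O,O')\\
&\le I(\theta;O'\mid O)+\frac\eps2\mmse(\theta\mid O,O').
\end{align*}
By conditional independence, $I(\theta;O'\mid O)\le I(\theta,O;O')=I(\theta;O')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\tilde\beta$ be an estimator whose risk is at most $\varrho$ at every permutation of $\beta^*$. Partition the values taken by $\beta^*$ into at most $K=K_h$ cells, namely $\{0\}$ and cells of nonzero values with diameter at most $h$. Let $N_c$ be the number of coordinates in cell $c$. Call a cell \emph{large} if $N_c\ge m_0:=12\eps^{-2}\log p$. If no cell is large, then $R(\beta^*,1-2\eps)\le p\le Km_0$ and the claim is trivial.

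Otherwise, let $p'$ be the number of coordinates in large cells, and let $\mu$ be their empirical distribution. Let $\psi\le1$ be the Bayes risk for estimating $\vartheta\sim\mu$ from $\vartheta+(1-2\eps)Z$. Apply Lemma~\ref{l3}, with $\eta=0$, to the Bayes rule of this scalar problem. We use its second bound in the large cells and its first bound in the others. This gives
\begin{equation}\label{Rpsi}
R(\beta^*,1-2\eps)\le p'\psi+CKm_0\log p .
\end{equation}

\emph{Step 1: coupling an i.i.d.\ vector with a permutation.}
Let $q=\lfloor(1-\eps)p'\rfloor$, and let $\theta\in\R^q$ have i.i.d.\ entries with law $\mu$. Let $M_c$ be the number of its entries in cell $c$, and write $M=(M_c)_c$. Then $\E M_c\le(1-\eps)N_c$. For a large cell, Chernoff's bound gives $\mathrm{pr}(M_c>N_c)\le e^{-\eps^2N_c/6}\le p^{-2}$. For the other cells $M_c=0$. The event $\mathcal A=\{M_c\le N_c\text{ for all }c\}$ thus has probability at least $1-1/p$.

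On $\mathcal A$, we build a permutation $\beta'$ of $\beta^*$. List the entries of $\beta^*$ in each cell $c$ in a fixed order. Give the first $M_c$ of them to the positions $i\le q$ with $\theta_i\in c$, in increasing order of $i$. Place all unused entries in positions $q+1,\dots,p$, in a fixed order. Then $\beta'_{>q}$ is a function of $M$. The vector $u=\beta'_{\le q}-\theta$ has at most $s^*$ nonzero entries, each of absolute value at most $h$. Outside $\mathcal A$, put $u=0$.

\emph{Step 2: using $\tilde\beta$ to estimate $\theta$.}
Let $A_{\le q}$ and $A_{>q}$ be the two blocks of columns of $A$. With independent standard Gaussian vectors $Z_1,Z_2,Z_3$, define
\[
O_1=A_{\le q}\theta+(1-\eps)^{1/2}Z_1,\qquad O_2=\eps^{1/2}\theta+Z_2,\qquad O_3=A_{\le q}u+\eps^{1/2}Z_3 .
\]
Put $O=(O_1,O_2)$ and $O'=(M,O_3)$. These are conditionally independent given $\theta$.

On $\mathcal A$, the vector $O_1+O_3+A_{>q}\beta'_{>q}$ is a function of $(O,O')$, and its law given $\theta$ is $\mathcal N(A\beta',\mathbb I_n)$. Apply $\tilde\beta$ to it and keep the first $q$ coordinates as an estimate of $\theta$. Outside $\mathcal A$, estimate $\theta$ by $\eps^{-1/2}O_2$. This shows that
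\[
\mmse(\theta\mid O,O')\le(1+\eps)\varrho+2s^*h^2/\eps+1/\eps .
\]
Comparing the law of $O_3$ given $\theta$ with $\mathcal N(0,\eps\mathbb I_n)$, we also have
\[
I(\theta;O')\le H(M)+\frac{\E\|A_{\le q}u\|^2}{2\eps}\le K\log(p+1)+\frac{s^*h^2}{\eps}.
\]

\emph{Step 3: revealing the other coordinates.}
The entries of $\theta$ are independent. Given all entries except $\theta_i$, the data $(O,V_\eps)$ reduce to one Gaussian observation of $\theta_i$ with precision $(1-\eps)^{-1}+2\eps\le(1-2\eps)^{-2}$. Hence $\mmse(\theta\mid O,V_\eps)\ge q\psi$. Lemma~\ref{l4} and Step 2 now give
\[
q\psi\le(1+\eps)\varrho+C\eps^{-2}(K\log p+s^*h^2).
\]
Finally, $q\psi\ge(1-\eps)p'\psi-1$ and $(1-\eps)/(1+\eps)\ge1-2\eps$. Combining these with \eqref{Rpsi} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Since $(M/2)\log(1+2/M)<1$, we can choose $0<\eta<1$ with
\[
(M/2)\log\{1+2(1+\eta)/M\}\le1-\eta .
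\]
Put $a^2=2(1+\eta)L$ and $\lambda^2=(2+\eta)L$. The rule $g(z)=a\,\ind\{z>\lambda\}$ has risk at most
\[
a^2\big\{pe^{-\lambda^2/2}+s^*e^{-(a-\lambda)^2/2}\big\}=o(s^*).
\]

Let $\beta$ be a uniform random permutation of $\beta^*$, with support $S$. Its covariance matrix has operator norm at most $a^2s^*/p$, so the covariance matrix of $A\beta$ has trace at most $a^2s^*$. The Gaussian capacity bound is increasing in $n$, and it gives
\[
I(S;Y)\le\frac n2\log\Big(1+\frac{a^2s^*}{n}\Big)\le(1-\eta)s^*L .
\]
As $H(S)\ge s^*L$, it follows that $H(S\mid Y)\ge\eta s^*L$.

Let $\tilde\beta$ have Bayes risk $\varrho$. By convexity we may take it to be nonrandomized. Put $\tilde S=\{j:\tilde\beta_j>a/2\}$ and $d=\E|\tilde S\triangle S|$, so that $d\le4\varrho/a^2$. Subadditivity and concavity of entropy give
\[
H(S\mid Y)\le H(\tilde S\triangle S)\le d\log(ep/d).
\]
If $d\le\eta s^*/2$, the right side is at most $(\eta s^*/2)\{L+\log(2e/\eta)\}$, which is less than $\eta s^*L$ for large $L$. Hence $d>\eta s^*/2$, and $\varrho\ge\eta s^*L/4$.
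\end{proof}

\section{Proofs of Propositions~\ref{p1} and~\ref{p2}}\label{E}
\begin{proof}[Proof of Proposition~\ref{p1}]
Apply Theorem~\ref{t3} at noise level $(1+7\eps)\sigma$. Increasing the noise level does not increase $K_h$, and $(1-2\eps)(1+7\eps)\ge1+4\eps$. Since $R$ is monotone in the noise level,
\[
R(\beta^*,\tau)\le(1+C\eps)\,\MM\big(\beta^*,(1+7\eps)\sigma\big)+C\eps^{-2}\KK\sigma_n^2 .
\]
Insert this in Corollary~\ref{c1}, and note that $K_1\ell^{5/2}\le\KK$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
By Lemma~\ref{l3} and $\eps\log p\to0$, both $R(\beta^*,(1+4\eps)\sigma_n)$ and $R(\beta^*,(1-2\eps)\sigma_n)$ equal $(1+o(1))R(\beta^*,\sigma_n)$. The bound of Corollary~\ref{c1} is the same for all permutations of $\beta^*$. Hence the maximal risk of $\hat\beta$ is at most $(1+o(1))R(\beta^*,\sigma_n)$. This maximal risk is at least $\MM(\beta^*,\sigma)$, which is at least $(1-o(1))R(\beta^*,\sigma_n)$ by Theorem~\ref{t3}.
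\end{proof}

\end{document}
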